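\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\nb}{\nabla}
\newcommand{\pr}{\partial}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\dv}{div}
\allowdisplaybreaks

\begin{document}
\title[Landau damping with weak collisions]{A short proof of uniform Landau damping for the Vlasov--Poisson--Landau equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bedrossian, Zhao and Zi proved that small Gevrey perturbations of a Maxwellian on $\mathbb T^3\times\mathbb R^3$ undergo Landau damping and enhanced dissipation under the Vlasov--Poisson--Landau equation, uniformly in the collision frequency $\nu$. We give a short proof. Until slightly after time $\nu^{-1/3}$, the whole collision operator is a source term in the collisionless Volterra equation. After that time, one Lyapunov functional controls the solution. The proof covers every Gevrey index $\frac12<s<1$ and gives Gevrey decay of the electric field for all times.
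\end{abstract}
\maketitle

\section{Introduction}

Electrons that move in their own electrostatic field and undergo Coulomb collisions with frequency $\nu\ge0$ obey the Vlasov--Poisson--Landau (VPL) equation
\begin{equation}\label{VPL}
\pr_tF+v\cdot\nb_xF+E\cdot\nb_vF=\nu Q(F,F),\qquad E=-\nb_x\phi,\qquad -\Delta_x\phi=\int F_{\ne}\,dv .
\end{equation}
Here $(x,v)\in\mathbb T^3\times\mathbb R^3$ with $\mathbb T=\mathbb R/2\pi\mathbb Z$, the potential $\phi$ has mean zero, and $F_{\ne}$ is $F$ minus its average in $x$. The collision operator is $Q(G,h)=\nb_v\cdot J(G,h)$, where
\[
J(G,h)=(\Phi*G)\nb_vh-(\dv\Phi*G)\,h,\qquad \Phi(z)=\frac1{|z|}\Big({\rm Id}-\frac{z\otimes z}{|z|^2}\Big).
\]

For fixed $\nu>0$, the Maxwellian $\mu=e^{-|v|^2}$ is stable by the work of Guo \cite{Guo12}. For $\nu=0$, Mouhot and Villani \cite{MV} proved nonlinear Landau damping, and simpler proofs for Gevrey data appear in \cite{BMM,GNR}. For small $\nu$, Chaturvedi, Luk and Nguyen \cite{CLN} treated Sobolev perturbations of size $\nu^{1/3}$, following Bedrossian's result for Fokker--Planck collisions \cite{B17}. Zhao and Zi \cite{ZZ} recently showed that this exponent is sharp.

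Gevrey perturbations of size independent of $\nu$ were handled by Bedrossian, Zhao and Zi, first for Fokker--Planck collisions \cite{BZZ24} and then for \eqref{VPL} in \cite{BZZ}. The proof in \cite{BZZ} is the only one we know. It uses Gevrey bounds for the linear Landau semigroup and for a collisional resolvent, a hierarchy of hypocoercive energies, a paraproduct splitting of the density, and a separate quasilinear theory for $t\ge\nu^{-1/2}$. We reprove the theorem without these tools. The outside inputs are Guo's coercivity estimate for the linearized Landau operator and the Penrose condition for $\mu$.

\subsection{Main result}
Write $F=\mu+\sqrt\mu f$. We assume that the data have the mass, momentum and energy of $\mu$:
\begin{equation}\label{norm}
\iint f_{\rm in}\sqrt\mu=0,\qquad \iint vf_{\rm in}\sqrt\mu=0,\qquad \iint|v|^2f_{\rm in}\sqrt\mu+\|E_{\rm in}\|_{L^2}^2=0 .
\end{equation}

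\begin{thm}\label{main}
Let $\frac12<s<1$ and $\lm_{\rm in}>0$. There are $\eps_0,\nu_0,\lm',C>0$, depending only on $s$ and $\lm_{\rm in}$, with the following property. Suppose that $0\le\nu\le\nu_0$, that $f_{\rm in}$ satisfies \eqref{norm}, and that
\[
\big\|e^{\lm_{\rm in}|\nb_{x,v}|^s}f_{\rm in}\big\|_{L^2}=\eps\le\eps_0 .
\]
Then \eqref{VPL} has a global smooth solution, and the following hold for all $t\ge0$.
\begin{itemize}
\item Uniform Landau damping:
\begin{equation}\label{LD}
\big\|e^{\lm'\jb{t\nb_x}^s}E(t)\big\|_{L^2}\le C\eps .
\end{equation}
\item Enhanced dissipation: for every $\ell\ge2$,
\begin{equation}\label{ED}
\|f_{\ne}(t)\|_{L^2}\le C_\ell\big(\eps+\|\jb v^\ell f_{\rm in}\|_{L^2}\big)\jb{\nu^{1/3}t}^{-\ell/5},
\end{equation}
where $C_\ell$ depends only on $s$, $\lm_{\rm in}$ and $\ell$.
\end{itemize}
\end{thm}

\begin{rem}
This contains the main theorem of \cite{BZZ} (Theorem 1.1 there). That theorem assumes $\frac12<s<\frac23$ and $\ell$ large. It asserts \eqref{LD} for $t\le\nu^{-1/2}$, the bound $\|\jb{t\nb_x}^{N_1}E\|_{L^2}\lesssim\eps$ for each $N_1$ afterwards, and \eqref{ED} with exponent $\ell/6$. Here $\eps_0$ and $\nu_0$ depend on neither $\ell$ nor $N_1$. The collisionless limit \cite[Theorem 1.2]{BZZ} is a separate statement, which we do not treat.
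\end{rem}

\begin{rem}
In \cite[Theorem 1.1]{BZZ} the hypothesis is written as one bound on $\|\jb v^\ell e^{\lm|\nb|^s}f_{\rm in}\|_{L^2}$, which dominates our $\eps$. It also controls the moment in \eqref{ED} once $|\nb|$ is read as $\jb\nb$. Some such reading is needed there too, since $|\nb|^s$ is singular at frequency zero. The precise hypothesis used in \cite[Theorem 2.1]{BZZ} contains that moment explicitly.
\end{rem}

\subsection{Notation}
An unmarked norm is an $L^2$ norm in all the variables present. We write $h_k(v)$ for the Fourier coefficients in $x$, so that $h=h_0+h_{\ne}$, and $\hat h_k(\eta)=\int h_ke^{-i\eta\cdot v}dv$. The field generated by $h$ is $E[h]$. We also set
\[
\Pi h=\int(1,v,|v|^2)\,h\,dv,\qquad \sigma=\Phi*\mu,\qquad \cL h=Q(\mu,h)+Q(h,\mu).
\]
The constants $c_0,C_0$ depend only on $s$. We then fix a small $\delta\in(0,\frac14)$, and after it a small $\lm_0\in(0,1)$ with $(4\lm_0)^s\le s\lm_{\rm in}$. The constants $c,C$ and those implicit in $\lesssim$ may also depend on $\delta$ and $\lm_0$. All constants may change from line to line, and none depends on $\nu$, on time, or on the size of the solution.

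\section{Outline of the proof and main ideas}

\subsection{Norms and vector fields}
We work with $u=F-\mu=\sqrt\mu f$, which solves
\begin{equation}\label{equ}
(\pr_t+v\cdot\nb_x+E\cdot\nb_v)u+E\cdot\nb_v\mu=\nu\cL u+\nu Q(u,u),\qquad E=E[u].
\end{equation}
The identities \eqref{norm} are conserved. As in \cite{CLN,BZZ}, we commute with the six fields $Z=(\nb_x,\nb_v+t\nb_x)$. They commute with $\pr_t+v\cdot\nb_x$ and with $h\mapsto E[h]$, and they obey the Leibniz rule on $J$. We apply them to $u$ rather than to $f$, and insert velocity weights afterwards. Derivatives then never fall on a weight, and one trilinear bound handles all collision commutators.

Call a weight \emph{admissible} if it has the form $\om=e^{\Psi(|v|^2/2)}$, with $\Psi$ Lipschitz on $\mathbb R$, $\Psi(0)=0$ and $|\Psi'-1|\le\delta$. Examples are
\[
w=\mu^{-(1-\delta)/2},\qquad \bar w=\mu^{-(1-\delta/2)/2},\qquad \mu^{-1/2},\qquad \om_\ell=\mu^{-1/2}(1+\delta|v|^2/\ell)^{\ell/2}.
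\]
For such a weight and $p\in\{-1,0,1\}$, define
\begin{gather*}
|h|_{D_\om}^2=\int\om^2\big(\sigma\nb_vh\cdot\nb_vh+\jb v^{-1}h^2\big)dv,\qquad \|h\|_{D_\om}^2=\int|h|^2_{D_\om}dx,\\
\|J\|_{D'_\om}=\|\om\sigma^{-1/2}J\|,\qquad \|h\|_{V^p_\om}=\|\jb v^{-2}\om h\|_{L^2_xH^p_v}.
\end{gather*}
We omit the subscript when $\om=w$. We also write $\|h\|_\sharp=\|\jb v^3wh\|$.

Let $I$ run over words in six letters, and let $Z^I$ be the corresponding product of fields. Given a seminorm $X$ and a radius $r$, set
\[
\|Z^nh\|_X^2=\sum_{|I|=n}\|Z^Ih\|_X^2,\qquad \|h\|_{X,r}^2=\sum_{n\ge0}a_n^2\|Z^nh\|_X^2,\qquad a_n=a_n(r)=\frac{r^n}{n!^{1/s}} .
\]
The same notation applies to a family $(S_I)$ in place of $(Z^Ih)$. We write $\|h\|_r$ when $\|h\|_X=\|wh\|$, and also when $h=h(x)$ and $X=L^2_x$. Appendix \ref{appA} proves the properties of these norms that we need.

Fix $b\in(\frac12,s)$, say the midpoint. Put $a=s-b$ and $\vartheta=2^{(1-1/s)/3}\in(\frac12,1)$. We use three radii:
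\[
\lm(t)=\lm_0\big(1+(1+t)^{-a}\big),\qquad \lm_-=\vartheta\lm,\qquad \lm_+=\lm/\vartheta .
\]
Lemma \ref{leib}(b) with $g=\sqrt\mu$, together with Lemma \ref{radius}(c), gives
\begin{equation}\label{data}
\|u_{\rm in}\|_{\lm_+(0)}+\|\mu^{-1/2}u_{\rm in}\|\lesssim\eps .
\end{equation}

\subsection{Time-splitting}
Following \cite{BZZ}, we split time once enhanced dissipation has acted. We do so at
\[
T_*=\nu^{-1/(4-2b)}\gg\nu^{-1/3}\qquad(T_*=\infty\text{ if }\nu=0).
\]

Before $T_*$ we use the Volterra equation of the \emph{collisionless} problem, and we allow the norms of radius $\lm_+$ to grow like $e^{t^b}$. This growth is affordable, because lowering the radius to $\lm$ gains a factor $e^{-ct^s}$ on $E$. The weight $e^{-t^b}$ restricts the memory of the Volterra equation to a time $t^{1-b}$. That suppresses the plasma echoes. It also gives the entire collision term the relative size $\nu t^{5-4b}$, which is small up to $T_*$. Both points use $b>\frac12$.

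After $T_*$, the nonzero modes are negligible at radius $\lm_-$, so there are no more echoes. What remains is the linear coupling of $E$ with $\mu+u_0$. The field energy cancels its main part. The rest is small and is absorbed by a local smoothing estimate for the linearized Vlasov--Poisson flow.

Several ingredients come from earlier work. The use of the potential in the weight and the cancellation by the field energy are Guo's \cite{Guo12}. The decreasing radius and the Schur test for the echoes follow \cite{BMM,GNR}. Gevrey series in $Z$, and the use of a gap between radii to pay for derivatives in the collision term, are from \cite{BZZ}. The multiplier in Section \ref{sec:lin} is a ghost weight in the sense of \cite{Al,BGM}, and the functional $\mathcal P$ there is the usual one from Kato's theory of smoothness \cite{Kato}. Velocity weights are traded for decay as in \cite{SG}.

\subsection{Bootstrap argument}
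Assume that the solution exists on $[0,T]$ and that, for some $\eps_1\ge\eps$,
\begin{equation}\label{H}
\mathcal X(T):=\sup_{t\le T}\|u\|_{\lm}^2+\nu\int_0^T\|u\|_{D,\lm}^2\,dt\le\eps_1^2 .
\end{equation}
The next two propositions hold whenever $\eps_1$ and $\nu$ are below thresholds that depend only on $s$ and $\lm_{\rm in}$.

\begin{prop}\label{low}
Assume \eqref{H}. Let $\om\in\{\bar w,\mu^{-1/2}\}$, and let $\om'\ge(1+\delta|v|^2/4)\om$ be admissible. Put $K=\eps_1+\|\om'u_{\rm in}\|$ and $R=\jb{\nu^{1/3}t}^{1/5}$. Then, for $t\le T$,
\[
\|\om'u(t)\|\lesssim K,\qquad \|\om u_{\ne}(t)\|\lesssim K\Big(e^{-cR}+\sup_{|v|\ge R}\frac{\om}{\om'}\Big).
\]
\end{prop}

\begin{prop}\label{improve}
Assume \eqref{H}. Then $\mathcal X(T)\le C_*^2\eps^2$, where $C_*\ge1$ depends only on $s$ and $\lm_{\rm in}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\eps_1=2C_*\eps$, enlarging $C_*$ if necessary so that $\mathcal X(0)\le C_*^2\eps^2$. By Proposition \ref{improve} and the local theory of Lemma \ref{local}, the solution is global and \eqref{H} holds for every $T$. Since $\|E\|_\lm\lesssim\|u\|_\lm$, Lemma \ref{radius}(b) gives \eqref{LD}. For \eqref{ED}, apply Proposition \ref{low} with $(\om,\om')=(\mu^{-1/2},\om_\ell)$. Here $\om_\ell\le\jb v^\ell\mu^{-1/2}$, and the supremum is at most $C_\ell R^{-\ell}$.
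\end{proof}

We record some immediate consequences of \eqref{H}:
\begin{equation}\label{decay}
\|\phi\|_{L^\infty}+\|E\|_{L^\infty}+\|E\|_{\lm_-}\lesssim\eps_1e^{-ct^s},\qquad \|\Pi u\|+\|\pr_t\phi\|_{L^\infty}\lesssim\eps_1\jb t^{-2}.
\end{equation}
The first bound is Lemma \ref{radius}(b). For the second, write $t\nb_x=(\nb_v+t\nb_x)-\nb_v$ and integrate by parts in $v$. This gives $\|\Delta_x\Pi u\|\lesssim\eps_1\jb t^{-2}$. The mean of $\Pi u$ is $O(\|E\|^2)$ by the conservation laws, and $\Delta_x\pr_t\phi=\nb_x\cdot\int vu\,dv$.

\section{The Landau operator in weighted spaces}

Let $Lg=-\mu^{-1/2}\cL(\mu^{1/2}g)$, and let $P$ be the $L^2_v$ projection onto the span of $(1,v,|v|^2)\sqrt\mu$. Write $|g|_\sigma^2=\int(\sigma\nb g\cdot\nb g+\jb v^{-1}g^2)\,dv$. We quote from \cite[Lemmas 3 and 5, Corollary 1]{Guo02} that
\begin{equation}\label{guo}
\sigma(v)\xi\cdot\xi\approx\jb v^{-3}\big(|\xi|^2+|v\times\xi|^2\big),\qquad \int gLg\,dv\ge c_0|g-Pg|_\sigma^2,
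\end{equation}
with absolute constants. In particular $\sigma v\cdot v\le C_0\jb v^{-1}$. Since $\nb\om=\Psi'v\om$, it follows that $|h|_{D_\om}\approx|\om h|_\sigma$, uniformly over admissible weights.

\begin{lem}\label{tri}
For admissible $\om$, we have $\|\om\sigma^{-1/2}J(G,h)\|_{L^2_v}\le C_0\|\jb v^5G\|_{L^2_v}|h|_{D_\om}$.
\end{lem}
\begin{proof}
Let $z=v-v_*$. Either $|z|\ge\jb v/2$ or $\jb v\le2\jb{v_*}$. Since $\Phi(z)\xi\cdot\xi=|z|^{-3}|z\times\xi|^2$ and $|\dv\Phi|=2|z|^{-2}$, in both cases
\[
\Phi(z)\xi\cdot\xi\le C_0\jb{v_*}^3(1+|z|^{-1})\,\sigma(v)\xi\cdot\xi,\qquad |\dv\Phi(z)|\le C_0\jb v^{-2}+C_0\jb v^{-3}\jb{v_*}^3|z|^{-2}.
\]
The first bound and Cauchy--Schwarz give $|\sigma^{-1/2}(\Phi*G)\xi|\le C_0\|\jb v^5G\|\,|\sigma^{1/2}\xi|$, which handles the first term of $J$. Because $|\sigma^{-1/2}|\le C_0\jb v^{3/2}$, the second term contributes at most
\[
C_0\|G\|_{L^1}\|\jb v^{-1/2}\om h\|+C_0\big\||\cdot|^{-2}*(\jb\cdot^3|G|)\big\|_{L^6}\|\jb v^{-3/2}\om h\|_{L^3}.
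\]
We conclude by the Hardy--Littlewood--Sobolev inequality and the embedding $H^1\subset L^3$.
\end{proof}

\begin{lem}\label{coer}
For small $\delta$ and admissible $\om$, we have $-\int\om^2h\,\cL h\,dv\ge c_0|h|_{D_\om}^2-C_0|\Pi h|^2$.
\end{lem}
\begin{proof}
Put $g=\om h$, $\xi=\nb g+(2-\Psi')vg$ and $\xi'=\nb g+\Psi'vg$. Using $\Phi(z)z=0$, we find $\cL h=\nb\cdot\big(\sigma\om^{-1}\xi-\mu\,\Phi*(\om^{-1}\xi)\big)$. Hence
\[
-\int\om^2h\,\cL h\,dv=\int\sigma\xi\cdot\xi'\,dv-\int\mu\om\,\xi'\cdot\Phi*(\om^{-1}\xi)\,dv .
\]
If we replace $\Psi'$ by $1$, and both $\mu\om$ and $\om^{-1}$ by $\sqrt\mu$, the right side becomes $\int gLg$. The error is at most $C_0\delta|g|_\sigma^2$. Indeed,
\[
|\Psi'-1|\le\delta,\qquad |\mu\om-\sqrt\mu|+|\om^{-1}-\sqrt\mu|\le C_0\delta\mu^{1/4},
\]
and $\mu^{1/8}(v)\Phi(v-v_*)\mu^{1/8}(v_*)$ lies in $L^2(\mathbb R^6)$. In the same way $|Pg|_\sigma\le C_0|\Pi h|+C_0\delta|g|_\sigma$. Now apply \eqref{guo}.
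\end{proof}

\begin{lem}\label{energy}
Let $\om=e^{\Psi(|v|^2/2)}$ be admissible, let $\phi(t,x)$ be smooth with $|\phi|\le1$, and put $W=e^{\Psi(|v|^2/2+\phi)}$. If
\[
(\pr_t+v\cdot\nb_x-\nb_x\phi\cdot\nb_v)h=\nu\cL h+\nu\nb_v\cdot J+S,
\]
then
\[
\frac d{dt}\|Wh\|^2+c_0\nu\|h\|_{D_\om}^2\le C_0\Big(\|\pr_t\phi\|_{L^\infty}\|Wh\|^2+\nu\|\Pi h\|^2+\nu\|J\|^2_{D'_\om}\Big)+2\iint W^2Sh .
\]
\end{lem}
\begin{proof}
The transport operator maps $W$ to $\Psi'\pr_t\phi\,W$. We have $W/\om=e^{O(|\phi|)}$, and for fixed $(t,x)$ the function $W$ is a constant times an admissible weight. So Lemma \ref{coer} applies at each $x$. Finally, $|\iint W^2h\,\nb_v\cdot J|\le C_0\|J\|_{D'_\om}\|h\|_{D_\om}$.
\end{proof}

\section{Linear estimates}\label{sec:lin}

This section involves only collisionless operators. Suppose that
\begin{equation}\label{lin}
\pr_th+v\cdot\nb_xh+E[h]\cdot\nb_v\mu=S .
\end{equation}
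Duhamel's formula for free transport shows that, for $k\ne0$, the density $\rho_k(t)=\hat h_k(t,0)$ solves
\begin{equation}\label{volt}
\rho_k+\mathcal K_k*\rho_k=\hat h_k(0,kt)+\int_0^t\hat S_k\big(\tau,k(t-\tau)\big)d\tau,\qquad \mathcal K_k(t)=t\hat\mu(kt).
\end{equation}
Every Maxwellian satisfies the Penrose condition (see \cite[Section 2]{MV}):
\[
\inf_{k\ne0}\ \inf_{\operatorname{Re}z\ge0}\Big|1+\int_0^\infty e^{-zt}\mathcal K_k(t)\,dt\Big|>0 .
\]
Let $\cR_k$ be the inverse of $1+\mathcal K_k*{}$ on the half-line.

\begin{lem}\label{pen}
We have $\int_0^Tm|\cR_ky|^2dt\le C_0\int_0^Tm|y|^2dt$ for all $T\le\infty$, if $m(t)\ge0$ is nonincreasing or if $m=\jb{kt}^2$.
\end{lem}
\begin{proof}
For $m=1$ this follows from the Paley--Wiener theorem and causality. A nonincreasing $m$ is a superposition of indicators of intervals $[0,T']$. For the last case use $t\cR_ky=\cR_k[ty-(t\mathcal K_k)*\cR_ky]$ and $\||k|t\mathcal K_k\|_{L^1}\le C_0$.
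\end{proof}

For the weights $\om\in\{w,\bar w,\mu^{-1/2}\}$, the definitions and Lemma \ref{tri} give
\begin{equation}\label{easy}
\begin{gathered}
\|h\|_{V^1_\om}+\|\cL h\|_{V^{-1}_\om}\le C_0\|h\|_{D_\om},\qquad \|E[h]\|+\|\Pi h_{\ne}\|\le C_0\|h_{\ne}\|_{V^{-1}_\om},\\
\|\nb_v\cdot J\|_{V^{-1}_\om}\le C_0\|\jb v^{-1}\om J\|\le C_0\|J\|_{D'_\om}.
\end{gathered}
\end{equation}

\begin{lem}\label{mor}
For each of these weights there are symmetric bilinear forms $\cM_\nu$ and $\cM$, both bounded by $C_0\|h_{\ne}\|_{V^p_\om}\|h'_{\ne}\|_{V^{-p}_\om}$ for $p\in\{-1,0,1\}$, with the following properties.
\begin{itemize}
\item[(a)] If $\pr_th+v\cdot\nb_xh=S$, then $\frac d{dt}\cM_\nu(h,h)+\nu^{1/3}\|h_{\ne}\|_{V^0_\om}^2\le\nu\|h\|_{V^1_\om}^2+2\cM_\nu(S,h)$.
\item[(b)] If \eqref{lin} holds, then $\frac d{dt}\cM(h,h)+\|h_{\ne}\|^2_{V^{-1}_\om}\le2\cM(S,h)$.
\end{itemize}
\end{lem}
\begin{proof}
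Write $g=\jb v^{-2}\om h$ and $g'=\jb v^{-2}\om h'$. For $0<\gamma\le1$ set
\[
\cM^\gamma(h,h')=\operatorname{Re}\sum_{k\ne0}\int\arctan\Big(\gamma\frac{k\cdot\eta}{|k|}\Big)\hat g_k\overline{\hat g'_k}\,d\eta .
\]
This form has the stated bound. Free transport reads $\pr_t\hat g_k=k\cdot\nb_\eta\hat g_k$, so in case (a)
\begin{equation}\label{ghost}
\frac d{dt}\cM^\gamma(h,h)+\gamma\sum_{k\ne0}\int\jb{\gamma\eta}^{-2}|\hat g_k|^2d\eta\le2\cM^\gamma(S,h).
\end{equation}
Since $\jb{\gamma\eta}^{-2}+|\gamma\eta|^2\ge1$, part (a) holds with $\cM_\nu=\cM^\gamma$ and $\gamma=\nu^{1/3}$.

For (b), let $\varrho_k[h](\tau)$ be the density at time $\tau$ of the solution of \eqref{lin} with $S=0$ and datum $h$. By \eqref{volt}, $\varrho_k[h]=\cR_k[\hat h_k(k\,\cdot)]$. Define
\[
\mathcal P(h,h')=\operatorname{Re}\sum_{k\ne0}\int_0^\infty\varrho_k[h]\,\overline{\varrho_k[h']}\,d\tau .
\]
Lemma \ref{pen} and the trace theorem for $H^2(\mathbb R^3)$ on a line give
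\[
\|\jb{k\tau}^p\varrho_k[h]\|_{L^2_\tau}\le C_0\|\jb\eta^p\hat h_k\|_{H^2_\eta}\le C_0\|g_k\|_{H^p_v}.
\]
So $\mathcal P$ also has the stated bound. Along \eqref{lin} we have $\pr_t\varrho_k[h]=\pr_\tau\varrho_k[h]+\varrho_k[S]$, and therefore
\[
\frac d{dt}\mathcal P(h,h)+\sum_{k\ne0}|\rho_k|^2=2\mathcal P(S,h).
\]
Next apply \eqref{ghost} with $\gamma=1$ and source $S-E[h]\cdot\nb_v\mu$. As $\|E[h]\cdot\nb_v\mu\|_{V^1_\om}^2\le C_0\sum_{k\ne0}|\rho_k|^2$, we obtain
\[
\frac d{dt}\cM^1(h,h)+\frac12\|h_{\ne}\|_{V^{-1}_\om}^2\le C_1\sum_{k\ne0}|\rho_k|^2+2\cM^1(S,h)
\]
with an absolute constant $C_1$. Take $\cM=2\cM^1+2C_1\mathcal P$.
\end{proof}

\section{Enhanced dissipation}

Here the field is a given, rapidly decaying source, and no derivatives are commuted.

\begin{proof}[Proof of Proposition \ref{low}]
{\bf Step 1: boundedness.} Let $\om'$ be any admissible weight. Apply Lemma \ref{energy} to $u$, with $J=J(u,u)$ and $S=-E\cdot\nb_v\mu$. By Lemma \ref{tri} and Sobolev embedding in $x$, we have $\|J\|_{D'_{\om'}}\lesssim\eps_1\|u\|_{D_{\om'}}$, so this term is absorbed. Then \eqref{decay} and Gr\"onwall's inequality give
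\begin{equation}\label{bdd}
\sup_{t\le T}\|\om'u\|^2+\nu\int_0^T\|u\|_{D_{\om'}}^2dt\lesssim\eps_1^2+\|\om'u_{\rm in}\|^2 .
\end{equation}
To justify the computation, first replace $\Psi(y)$ by $\min\{\Psi(y),(1-\delta)y+N\}$. The resulting weight is admissible and at most $e^Nw$. Then let $N\to\infty$.

{\bf Step 2: decay.} By \eqref{bdd} we may assume $\nu^{1/3}t\ge1$. The function $h=u_{\ne}$ solves
\[
\pr_th+v\cdot\nb_xh=\nu\cL h+\nu\nb_v\cdot J+S,\qquad J=\big(J(u,h)+J(h,u_0)\big)_{\ne},\quad S=-(E\cdot\nb_vF)_{\ne}.
\]
By Lemma \ref{tri}, \eqref{decay} and the bound $\jb v^2\om\lesssim\om'$,
\[
\|J\|_{D'_\om}\lesssim\eps_1\|h\|_{D_\om}+\|u\|_{D_\om}\|\om h\|,\qquad \|\om S\|\lesssim\eps_1e^{-ct^s}\big(1+\|u\|_{D_{\om'}}\big).
\]
Let $\cH=\|\om h\|^2+\kappa\cM_\nu(h,h)$, with $\kappa$ a small constant. Then $\cH\approx\|\om h\|^2\lesssim\eps_1^2$. Combine Lemma \ref{energy} for $\phi=0$ with Lemma \ref{mor}(a) and \eqref{easy}. The term $C_0\kappa\nu\|h\|^2_{D_\om}$ is absorbed because $\kappa$ is small. The term $C_0\nu\|\Pi h\|^2$ is absorbed by $\kappa\nu^{1/3}\|h\|_{V^0_\om}^2$ because $\nu$ is small. Thus
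\[
\cH'+c\nu^{1/3}\|\jb v^{-2}\om h\|^2\lesssim\nu\|u\|_{D_\om}^2\cH+\eps_1\|\om S\|.
\]
Now fix $t$, and with it $R$, and put $m=\sup_{|v|\ge R}\om/\om'$. Splitting at $|v|=R$ and using \eqref{bdd}, we get
\[
\|\jb v^{-2}\om h\|^2\ge R^{-4}(c\cH-Cm^2K^2).
\]
Apply Gr\"onwall's inequality on $[t/2,t]$. We have $\nu\int\|u\|_{D_\om}^2\lesssim\eps_1^2$ by \eqref{bdd} and \eqref{data}, and $\nu^{1/3}tR^{-4}\approx R$. Hence
\[
\cH(t)\lesssim K^2(e^{-cR}+m^2)+\eps_1^2e^{-ct^s}\big(t+K\sqrt{t/\nu}\big).
\]
The last term is $O(K^2e^{-cR})$, since $\nu^{-1}\le t^3$ and $R\lesssim t^{1/5}$.
\end{proof}

Take $(\om,\om')=(\bar w,\mu^{-1/2})$ and interpolate with \eqref{H} by Lemma \ref{interp}. This gives
\begin{equation}\label{lownorms}
\|u_0\|_{\sharp,\lm_-}\lesssim\eps_1,\qquad \|u_{\ne}\|_{\lm_-}\lesssim\eps_1\exp\big(-c\jb{\nu^{1/3}t}^{1/5}\big).
\end{equation}

\section{Estimates on $u$ in Gevrey class}

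One energy inequality serves both time regimes. From now on the weight is $w$, and $W=we^{(1-\delta)\phi}$. For $r\in\{\lm,\lm_+\}$ and small $\kappa\ge0$, define
\[
\cH_r=\sum_Ia_{|I|}(r)^2\Big(\|WZ^Iu\|^2+2\|Z^IE\|^2+\kappa\cM(Z^Iu,Z^Iu)\Big)\approx\|u\|_r^2 .
\]
We also set $\mathcal S_r=\|u_{\ne}\|_{V^{-1},r}$ and $\mathfrak g=\jb t^{-2}+\nu\|u\|_{D,\lm}^2$. By \eqref{H}, $\int_0^T\mathfrak g\,dt\lesssim1$.

\begin{prop}\label{gev}
There is $\kappa_0>0$, depending only on $s$, with the following property. Assume \eqref{H}. If $\kappa=0$, or if $\kappa=\kappa_0$ and $t\ge T_*$, then
\begin{equation}\label{gevineq}
\cH_r'+c_0\nu\|u\|_{D,r}^2+\kappa\mathcal S_r^2\le C_0\big(\nu\mathcal S_r+\delta\|E\|_r\big)\mathcal S_r+C\mathfrak g\cH_r+C\jb t\|u_{\ne}\|_{\lm_-}\|E\|_r\cH_r^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
{\bf Step 1: the commuted equation.} Let $|I|=n$. The function $h=Z^Iu$ solves
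\[
(\pr_t+v\cdot\nb_x+E\cdot\nb_v)h+E[h]\cdot\nb_v\mu=\nu\cL h+\nu\nb_v\cdot J_I-S_I^{\rm tr}-S_I^{\ne}-S_I^0 .
\]
The sources are the following parts of the Leibniz expansions.
\begin{itemize}
\item $J_I$ is $Z^IJ(u,u)$, plus the terms of $Z^I(J(\mu,u)+J(u,\mu))$ with at least one field on $\mu$.
\item $S_I^{\rm tr}$ collects the terms of $Z^I(E\cdot\nb_vu)$ with between $1$ and $n/2$ fields on $E$.
\item $S_I^{\ne}$ collects the terms of $Z^I(E\cdot\nb_vu_{\ne})$ with more than $n/2$ fields on $E$.
\item $S_I^0$ collects the same terms of $Z^I(E\cdot\nb_vu_0)$, and the terms of $Z^I(E\cdot\nb_v\mu)$ with at least one field on $\mu$.
\end{itemize}
Put $\|S\|_*=\|\jb v^2wS\|_{L^2_xH^1_v}$. We estimate the sources by Lemma \ref{leib}, using Sobolev embedding in $x$ on the factor with fewer fields. With Lemma \ref{tri}, the bound $|\nb_vh|\lesssim\jb t|Zh|$ and \eqref{lownorms}, this gives
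\begin{equation}\label{sources}
\begin{aligned}
\|J\|_{D',r}&\le(C_0\lm_0+C\eps_1)\|u\|_{D,r}+C\|u\|_{D,\lm}\|u\|_r,\\
\|S^0\|_{*,r}&\le(C_0\lm_0+C\eps_1)\|E\|_r,\\
\|S^{\ne}\|_r&\le C\jb t\|u_{\ne}\|_{\lm_-}\|E\|_r .
\end{aligned}
\end{equation}
We take $\lm_0$, and then $\eps_1$, so small that $C_0\lm_0+C\eps_1\le\delta$. By Lemma \ref{leib}(c) and \eqref{decay},
\begin{equation}\label{transport}
\sum_Ia_{|I|}^2\|wS_I^{\rm tr}\|\,\|wZ^Iu\|\lesssim\eps_1\jb t^{-2}\sum_nna_n^2\|wZ^nu\|^2 .
\end{equation}

{\bf Step 2: the energy of $h$.} Apply Lemma \ref{energy}. Apart from free transport, every term in the equation for $h$ is a divergence in $v$. Hence $\frac d{dt}\|E[h]\|^2=-2\iint E[h]\cdot v\,h$, and since $\nb_v\mu=-2v\mu$,
\[
2\frac d{dt}\|E[h]\|^2-2\iint w^2\big(E[h]\cdot\nb_v\mu+S^0_I\big)h=2\iint w^2\Big(2E[h]\cdot v\,(\mu-w^{-2})-S_I^0\Big)h .
\]
The bracket on the right has mean zero in $x$, and $\mu w^2=e^{-\delta|v|^2}$. So the right side is at most
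\[
C_0\big(\delta\|E[h]\|+\|S^0_I\|_*\big)\|h_{\ne}\|_{V^{-1}}.
\]
Changing $w^2$ to $W^2$ on the left costs $C\|\phi\|_{L^\infty}(\|E[h]\|+\|S_I^0\|_*)\|wh\|$.

It remains to bound $\Pi h$. Its nonzero modes are controlled by $\|h_{\ne}\|_{V^{-1}}$. If $n\ge1$, its mean vanishes: integration by parts reduces it to the total mass and momentum of $u$. If $n=0$, its mean is $O(\|E\|^2)$.

{\bf Step 3: the smoothing term.} Suppose that $\kappa=\kappa_0$ and $t\ge T_*$. Then $\|E\|_{L^\infty}\le\nu$ by \eqref{decay}, so $\|E\cdot\nb_vh\|_{V^{-1}}\le C_0\nu\|h\|_D$ by \eqref{easy}. Lemma \ref{mor}(b) gives
\begin{align*}
\frac d{dt}\cM(h,h)+\|h_{\ne}\|_{V^{-1}}^2\le C_0\Big(&\nu\|h\|_D^2+\nu\|J_I\|_{D'}^2+\|S_I^0\|_*\|h_{\ne}\|_{V^{-1}}\\
&+\|w(S^{\rm tr}_I+S_I^{\ne})\|\,\|wh\|\Big).
\end{align*}
Choose $\kappa_0$ so that $\kappa_0C_0\nu\|h\|_D^2$ is at most half the dissipation in Lemma \ref{energy}.

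{\bf Step 4: summation.} Multiply by $a_n^2$ and sum over $I$. Since $-r'/r\ge c\jb t^{-2}$, differentiating $a_n^2$ produces the good term $-c\jb t^{-2}\sum na_n^2\|wZ^nu\|^2$. It absorbs \eqref{transport}. The term $C_0\delta^2\nu\|u\|^2_{D,r}$ coming from $J$ is absorbed by the dissipation. By \eqref{sources} and \eqref{decay}, all other terms are bounded by the right side of \eqref{gevineq}.

To see that $\cH_{\lm_+}$ is finite, first take $\kappa=0$ and restrict the sums to $|I|\le N$. In each product, the factor with more fields is then controlled by the restricted sums, and the other factor by \eqref{H} and \eqref{lownorms}. Gr\"onwall's inequality and \eqref{data} give a bound on $[0,T]$ that is independent of $N$.
\end{proof}

\section{Density estimates for $t\le T_*$}

Let $T'=\min\{T,T_*\}$. Since $\nu T'\le1$, Proposition \ref{gev} with $\kappa=0$ and Gr\"onwall's inequality give
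\begin{equation}\label{early}
\|u(t)\|_r+\Big(\nu\int_0^t\|u\|_{D,r}^2d\tau\Big)^{1/2}\lesssim\eps+\int_0^t\jb\tau\|E\|_r\,d\tau,\qquad t\le T',\quad r\in\{\lm,\lm_+\}.
\end{equation}
Put $\Theta(t)=(1+t)^b$ and $d_*=(1+T')^{1-b}$, and write $d=t-\tau$. By concavity,
\begin{equation}\label{memory}
\Theta(t)-\Theta(\tau)\ge\tfrac12d\,(1+t)^{b-1}\ge d/(2d_*),\qquad 0\le\tau\le t\le T'.
\end{equation}
Define $[\![y]\!]=\|e^{-\Theta}y\|_{L^2(0,T')}$ and $\cN=[\![\,\|E\|_{\lm_+}]\!]$. From \eqref{early}, \eqref{memory} and Young's inequality,
\begin{equation}\label{top}
\|u(t)\|_{\lm_+}\lesssim\jb t^2e^{\Theta(t)}(\eps+\cN),\qquad [\![\,\|u\|_{\lm_+}]\!]\lesssim\eps+(1+T')d_*\cN .
\end{equation}

\begin{prop}\label{density}
Assume \eqref{H}. Then $\cN\lesssim\eps$.
\end{prop}
\begin{proof}
The function $h=Z^Iu$ solves \eqref{lin} with
\[
S=-\nb_v\cdot\big(Z^I(Eu)+Z^I(E\mu)-\mu Z^IE\big)+\nu Z^IQ(F,F).
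\]
Divide \eqref{volt} by $|k|$, and apply Lemma \ref{pen} with the nonincreasing weight $m=a_{|I|}(\lm_+)^2e^{-2\Theta}$. This bounds $\cN$ by $C_0$ times the corresponding norm of the right side of \eqref{volt}, divided by $|k|$. A source $\nb_v\cdot J$ contributes at most $\int_0^td\,|\hat J_k(\tau,kd)|\,d\tau$ to that quotient. Under the integral we may replace $\lm_+(t)$ by the larger radius $\lm_+(\tau)$. There are four contributions.

{\bf The data.} Since $|\hat h_k(\eta)|\le C_0\|wh_k\|_{L^2_v}$ and $e^{-\Theta}\in L^2$, \eqref{data} bounds this contribution by $C\eps$.

{\bf Terms of $Z^I(Eu)$ with at most half the fields on $E$.} By Lemma \ref{leib}(a), \eqref{decay} and \eqref{top}, their norm at time $t$ is at most
\[
C\int_0^td\,\|E\|_{\lm_-}\|u\|_{\lm_+}d\tau\lesssim\eps_1t\,(\eps+\cN),
\]
because $b<s$. They contribute $C\eps_1(\eps+\cN)$.

{\bf Plasma echoes.} We next take the other terms of $Z^I(Eu)$, together with $Z^I(E\mu)-\mu Z^IE$. At time $\tau$, the fields $Z$ have symbol $i(k,\eta+k\tau)$. So any function $g$ satisfies
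\[
|\hat g_{k-l}(kd)|\le C_0\jb{k-l}^{-5}\jb{kt-l\tau}^{-3}\sum_{j\le8}\|wZ^jg\|.
\]
Apply Lemma \ref{leib}(a) and (b) to the bilinear map $(g,E)\mapsto\hat g_{k-l}(kd)E_l$, with $g=u$ and $g=\mu$ respectively. The contribution to the mode $k$, summed over $I$, is at most
\[
(C_0\lm_0+C\eps_1)\sum_{l\ne0}\int_0^t\frac{d\,|E_l(\tau)|_{\lm_+}}{\jb{k-l}^5\jb{kt-l\tau}^3}\,d\tau,\qquad |E_l|_r^2:=\sum_Ia_{|I|}(r)^2|(Z^IE)_l|^2 .
\]
We claim that
\begin{equation}\label{echo}
d\,e^{\Theta(\tau)-\Theta(t)}\le C_0|l|\jb{kt-l\tau}.
\end{equation}
This is clear if $k=l$ or $d\le1$. Otherwise $1\le t\le|k-l|t\le|kt-l\tau|+|l|d$. By \eqref{memory} and $b\ge\frac12$, the left side of \eqref{echo} is at most $C_0t/d$, and the claim follows.

The kernel, with its time weights, is therefore at most $C_0|l|\jb{k-l}^{-5}\jb{kt-l\tau}^{-2}$. Its integral in $\tau$ is at most $C_0\jb{k-l}^{-5}$. Its integral in $t$ is at most $C_0\jb{k-l}^{-4}$, since $|l|\le2|k|\jb{k-l}$. Both bounds are summable over $\mathbb Z^3$. By Schur's test, the echoes contribute at most $(C_0\lm_0+C\eps_1)\cN$.

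{\bf Collisions.} Since $Q(\mu,\mu)=0$, we can write $Q(F,F)=\nb_v\cdot N_1+\nb_v^2:N_2$, where
\[
N_1=-2\big((\dv\Phi*F)F-(\dv\Phi*\mu)\mu\big),\qquad N_2=(\Phi*F)F-(\Phi*\mu)\mu .
\]
Let $X=L^1_vL^2_x$, so that $\sum_k\sup_\eta|\hat N_k(\eta)|^2\lesssim\|N\|_X^2$. The kernels $\Phi$ and $\dv\Phi$ lie in $L^1+L^\infty$. Hence $(\Phi*G)h$ and $(\dv\Phi*G)h$ are bounded in $X$ by $C\|wG\|\|wh\|$, with two extra $x$-derivatives on whichever factor we choose. Lemma \ref{leib} and \eqref{H} then give
\[
\|N_1\|_{X,\lm_+}+\|N_2\|_{X,\lm_+}\lesssim\|u\|_{\lm_+}.
\]

The contribution of $Z^IN_1$ carries the factor $\nu d$, and that of $Z^IN_2$ carries $\nu|k|d^2$. At the frequency $(k,kd)$, the symbol of $Z$ has modulus $|k|\jb t$. We can therefore trade $|k|$ for $\jb t^{-1}Z$. We pay for this extra field with Lemma \ref{radius}(a), using
\[
\lm_+(\tau)-\lm_+(t)\gtrsim d\,(1+t)^{-1-a}.
\]
The norm of the collision terms at time $t$ is thus at most
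\[
C\nu\int_0^t\Big(d+d^{\,2-1/s}(1+T')^{(1+a)/s-1}\Big)\|u(\tau)\|_{\lm_+}d\tau .
\]
Because $a=s-b$, we have $(1+T')^{(1+a)/s-1}=d_*^{1/s}$. By \eqref{memory}, Young's inequality and \eqref{top}, the collisions contribute at most
\[
C\nu d_*^3\,[\![\,\|u\|_{\lm_+}]\!]\lesssim\nu(1+T')^{5-4b}(\eps+\cN).
\]
Finally, $\nu(1+T')^{5-4b}\lesssim\nu^{(2b-1)/(4-2b)}$ by the choice of $T_*$.

Adding the four contributions, we obtain
\[
\cN\le C\eps+\big(C_0\lm_0+C\eps_1+C\nu^{(2b-1)/(4-2b)}\big)\cN .
\]
The factor in parentheses is at most $\frac12$ when $\lm_0$, and then $\eps_1$ and $\nu$, are small.
\end{proof}

By Lemma \ref{radius}(b), $\|E\|_\lm\lesssim e^{-ct^s}\|E\|_{\lm_+}$. Since $b<s$, Cauchy--Schwarz gives $\int_0^{T'}\jb t\|E\|_\lm\,dt\lesssim\cN$. So \eqref{early} with $r=\lm$ yields
\begin{equation}\label{first}
\mathcal X(T')\lesssim\eps^2 .
\end{equation}

\section{The long-time regime $t\ge T_*$}

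\begin{proof}[Proof of Proposition \ref{improve}]
By \eqref{first}, we may assume $T>T_*$. On $[T_*,T]$ we use Proposition \ref{gev} with $r=\lm$ and $\kappa=\kappa_0$. By \eqref{easy}, $\|E\|_\lm\le C_0\mathcal S_\lm$. The first term on the right of \eqref{gevineq} is therefore at most $C_0(\nu+\delta)\mathcal S_\lm^2$. It is absorbed by $\kappa_0\mathcal S_\lm^2$ when $\delta$ and $\nu$ are small.

For $t\ge T_*$ we have $\nu^{1/3}t\ge t^{(2b-1)/3}$, so \eqref{lownorms} gives $\jb t\|u_{\ne}\|_{\lm_-}\lesssim\jb t^{-2}$. Hence
\[
\cH_\lm'+c_0\nu\|u\|_{D,\lm}^2\le C\mathfrak g\,\cH_\lm\qquad\text{on }[T_*,T].
\]
Gr\"onwall's inequality and \eqref{first} give $\mathcal X(T)\lesssim\eps^2$, with a constant independent of $\eps_1$.
\end{proof}

\appendix
\section{Basic properties of the Gevrey norms}\label{appA}

\begin{lem}\label{radius}
Let $\lm_0/2\le r'<r\le4\lm_0$.
\begin{itemize}
\item[(a)] $\|Zh\|_{X,r'}\lesssim(r-r')^{-1/s}\|h\|_{X,r}$.
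\item[(b)] If $E=E(x)$ has mean zero and $r'\le\vartheta r$, then $\|e^{c\jb{t\nb_x}^s}E\|_{r'}\lesssim\|E\|_r$. In particular, $\|E\|_{r'}\lesssim e^{-ct^s}\|E\|_r$.
\item[(c)] At $t=0$, $\|h\|_{L^2,r}\le\|e^{s^{-1}(r|\nb_{x,v}|)^s}h\|$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), note that $a_{n-1}(r')/a_n(r)=(r')^{-1}n^{1/s}(r'/r)^n\lesssim(r-r')^{-1/s}$. For (b) and (c), Plancherel's theorem gives $\|h\|_{L^2,r}=\|\mathcal A(r|Z|)h\|$, where $\mathcal A(y)^2=\sum_n(y^{sn}/n!)^{2/s}$. For $0<\zeta<1$,
\[
(1-\zeta)e^{\zeta y^s}\le\sup_n\frac{y^{sn}}{n!}\le\mathcal A(y)^s\le e^{y^s}.
\]
This proves (c). On functions of $x$, the symbol of $|Z|$ is $|k|\jb t$, which is at least $\jb{kt}$ for $k\ne0$. Taking $\zeta>\vartheta^s$ gives (b).
\end{proof}

Let $B$ be a bilinear map and $I$ a word of length $n$. Let $B_{I,j}(g,h)$ be the sum of the $\binom nj$ terms $B(Z^{I'}g,Z^{I''}h)$, where $I'$ is a subword of length $j$ and $I''$ is its complement. When the Leibniz rule holds, $Z^IB=\sum_jB_{I,j}$.

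\begin{lem}\label{leib}
Let $r\in\{\lm,\lm_+\}$.
\begin{itemize}
\item[(a)] Suppose that $\|B(g,h)\|_X\le\sum_{m\le8}\|Z^mg\|_{X_1}\|h\|_{X_2}$. Then the family $\sum_{j\le n/2}B_{I,j}$ has $(X,r)$-norm at most $C\|g\|_{X_1,\lm_-}\|h\|_{X_2,r}$. The same holds for the sum over $j<n/2$.
\item[(b)] Suppose that $\|B(g,h)\|_X\le\|g\|_{X_1}\|h\|_{X_2}$, and that $\|Z^jg\|_{X_1}\le A^{j+1}j!$ for all $j$. Then $\sum_{j\ge0}B_{I,j}$ has $(X,r)$-norm at most $C_A\|h\|_{X_2,r}$, and $\sum_{j\ge1}B_{I,j}$ has norm at most $C_A\lm_0\|h\|_{X_2,r}$. Here $C_A$ depends only on $A$ and $s$.
\item[(c)] Let $B(E,h)=E(x)\cdot\nb_vh$ and $S_I=\sum_{1\le j\le n/2}B_{I,j}$. Then
\[
\sum_Ia_{|I|}^2\|wS_I\|\,\|wZ^Ih\|\lesssim\jb t\|E\|_{\lm_-}\sum_nna_n^2\|wZ^nh\|^2 .
\]
\end{itemize}
\end{lem}
\noindent The hypothesis on $g$ in (b) holds for the Gaussians to which we apply it, by Cauchy's estimates. For $g=\mu$ the constant $A$ is absolute.
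\begin{proof}
If $\|B(g,h)\|_X\le\|g\|_{X_1}\|h\|_{X_2}$, then the $\ell^2$ norm of $\|B_{I,j}\|_X$ over $|I|=n$ is at most $\binom nj\|Z^jg\|_{X_1}\|Z^{n-j}h\|_{X_2}$. Since $\binom nj\ge2^{\min\{j,n-j\}}$,
\[
a_n\binom nj=\binom nj^{1-1/s}a_ja_{n-j}\le\vartheta^{3\min\{j,n-j\}}a_ja_{n-j}.
\]
Part (b) follows from Young's convolution inequality, as $\sum_{j\ge1}a_jA^{j+1}j!\le C_A\lm_0$. Part (a) follows in the same way. Indeed $\vartheta^3r\le\vartheta\lm_-$, so
\begin{equation}\label{room}
\sum_j(1+j)\vartheta^{3j}a_j(r)\|Z^{j+m}g\|_{X_1}\lesssim\|g\|_{X_1,\lm_-},\qquad m\le8 .
\end{equation}
For (c), use $\|w\nb_vZ^{n-j}h\|\lesssim\jb t\|wZ^{n-j+1}h\|$ and Sobolev embedding on $E$. For $1\le j\le n/2$ we have
\[
a_n\binom nj=\frac{n-j+1}r\,j^{1/s-1}\binom n{j-1}^{1-1/s}a_ja_{n-j+1}\lesssim\sqrt n\cdot j\vartheta^{3j}a_j\cdot\sqrt{n-j+1}\,a_{n-j+1}.
\]
Young's inequality and \eqref{room} finish the proof.
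\end{proof}

\begin{lem}\label{interp}
There is a constant $\beta>0$ such that $\|h\|_{\sharp,\lm_-}\lesssim\|\bar wh\|^\beta\|h\|_\lm^{1-\beta}$.
\end{lem}
\begin{proof}
Let $\tilde w=w^{2/3}\bar w^{1/3}$. Cauchy's estimates give $|\nb^j\tilde w^2|\le C^{j+1}j!\,w\bar w$. We integrate by parts $n$ times, first for $h$ compactly supported in $v$ and then in general by truncation:
\[
\|\tilde wZ^nh\|^2\le C^{n+1}\|\bar wh\|\sum_{j\le n}\binom njj!\,\|wZ^{2n-j}h\|\le C^{n+1}n!^{2/s}\|\bar wh\|\,\|h\|_\lm .
\]
The last step uses $j!\,(2n-j)!^{1/s}\le(2n)!^{1/s}\le4^{n/s}n!^{2/s}$. So for a small constant $r_1>0$, the squared norm of $h$ with weight $\tilde w$ and radius $r_1$ is at most $C\|\bar wh\|\|h\|_\lm$.

By H\"older's inequality in $(x,v,I)$, the norm with weight $\tilde w^{2\beta}w^{1-2\beta}$ and radius $r_1^{2\beta}\lm^{1-2\beta}$ is at most $C\|\bar wh\|^\beta\|h\|_\lm^{1-\beta}$. Choose $\beta$ so small that this radius is at least $\lm_-$. The weight is then at least $c\jb v^3w$.
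\end{proof}

\section{Local theory}

The usual iteration (compare \cite{Guo12}) closes with the estimates above.

\begin{lem}\label{local}
There is $\bar\eps>0$ with the following property. If $0\le\nu\le1$ and $\|u(t_0)\|_{\lm(t_0)}\le\bar\eps$, then \eqref{equ} has a unique solution on some interval $[t_0,t_0+\tau]$ with $\|u\|_\lm$ continuous and $\nu\|u\|^2_{D,\lm}$ integrable. The length $\tau$ is bounded below for $t_0$ in bounded sets.
\end{lem}
\begin{proof}
Start from $u^0=0$. Given $u^m$, put $E^m=E[u^m]$ and solve
\[
(\pr_t+v\cdot\nb_x+E^m\cdot\nb_v)u^{m+1}+E^m\cdot\nb_v\mu=\nu\cL u^{m+1}+\nu Q(u^m,u^{m+1}),\qquad u^{m+1}(t_0)=u(t_0).
\]
Suppose that $\|u^m\|_\lm\le C\bar\eps$. By the proof of Lemma \ref{tri}, the matrix $\Phi*(\mu+u^m)$ is comparable to $\sigma$. So this is a linear degenerate parabolic equation with smooth coefficients, and it is solved by vanishing viscosity.

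Apply Lemma \ref{energy} to $Z^Iu^{m+1}$, with the potential of $u^m$. The collision sources are absorbed by the dissipation as in \eqref{sources}. The transport commutator is absorbed as in \eqref{transport}, by Lemma \ref{radius}(b). All other terms are estimated in $L^2$ with weight $w$, by Lemma \ref{leib}. Summing over $|I|\le N$ and letting $N\to\infty$, we get
\[
\|u^{m+1}(t)\|_\lm^2+c\nu\int_{t_0}^t\|u^{m+1}\|_{D,\lm}^2\le C_0\bar\eps^{\,2}+C(t_0)\int_{t_0}^t\big(\|u^{m+1}\|_\lm^2+\|u^m\|_\lm^2\big)
\]
for $t\le t_0+1$. The assumed bound thus passes to $u^{m+1}$ when $\tau$ is small.

Let $y^m=u^{m+1}-u^m$. Its equation has the sources $-E[y^{m-1}]\cdot\nb_v(\mu+u^m)$ and $\nu\nb_v\cdot J(y^{m-1},u^m)$. The weighted $L^2$ norm of the first, and the $D'$ norm of the flux in the second, are at most $C\jb t\|wy^{m-1}\|$. By Lemma \ref{energy}, the iteration contracts in $\sup_t\|w\,\cdot\,\|$ for small $\tau$. The same estimate gives uniqueness.

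The limit inherits the bounds by Fatou's lemma. Each $\|wZ^Iu\|$ is continuous in time. The source terms in the energy estimate are summable over $I$ in $L^1_t$, so the series for $\|u\|_\lm^2$ converges uniformly and its sum is continuous.
\end{proof}

\end{document}
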